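\documentclass[aps,pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tot}{\mathrm{tot}}
\begin{document}

\title{Stability of a dipolar quantum computer hardware below the square-root chaos border}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a square lattice of $n_q$ dipole-coupled qubits with positional disorder in a magnetic field gradient. Lages and Shepelyansky estimated that quantum chaos is suppressed when the gradient exceeds a border proportional to $n_q^{1/2}$. We prove that a gradient of order $n_q^{1/3+\epsilon}$ already protects $2^{n_q(1-o(1))}$ weakly dressed register states, for times longer than any power of the gradient. These are the states in which the few qubits with colliding frequencies are parallel. Without dressing, their border has exactly the exponent $1/2$, while typical register states need a gradient at least linear in $n_q$.
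\end{abstract}
\maketitle

\section{Introduction}

A quantum register is useful only while the residual couplings between its qubits leave the stored state in place. In the all-silicon proposal of the Yamamoto group \cite{Ladd} the qubits are nuclear spins, addressed through a field gradient and coupled by dipole-dipole interactions. Residual couplings can produce quantum chaos and melt the register \cite{GS}, a concern that also applies to superconducting processors \cite{Berke}. A gradient counteracts them, as was first found for chains \cite{Berman}. For the two-dimensional dipolar lattice, Lages and Shepelyansky \cite{LS} combined simulations of up to 18 qubits with the {\AA}berg criterion \cite{Aberg} and obtained the border
\begin{equation}\label{old}
\omega_g^c\approx C d\sqrt{n_q}.
\end{equation}
Here $d$ is the nearest-neighbor coupling and $\omega_g$ is the frequency shift per lattice spacing.

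The effect is now known as Stark many-body localization \cite{Stark}. Simulations in two dimensions indicate that it protects selected states better than typical ones \cite{Doggen}. For two-dimensional dipoles in random fields, resonance counting again gives a critical field growing as $\sqrt{n_q}$ \cite{Burin}, and the {\AA}berg criterion has recently been studied on networks of up to 30 qubits \cite{Silva}. These results are numerical or heuristic. Rigorous results concern chains \cite{chains}, or short-range couplings over long finite times \cite{DH,MLL}. The extension to power-law couplings is posed as an open problem in \cite{MLL}. The result closest in form to ours is that of \cite{SHN}, where exponentially many configurations are frozen to all orders even with power-law tails, but in a model built around a strong local constraint. We know of no proof of (\ref{old}), or of a lower border, for the dipolar lattice.

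The aim of this paper is to prove such a border. We show that the exponent $1/2$ in (\ref{old}) can be lowered to $1/3$, at the price of a vanishing fraction of the storage capacity and a small dressing of each qubit. At such a gradient a typical register state contains of order $n_q^{2/3}$ resonant pairs. The gradient, however, confines the resonant partners of each spin to a strip. They are then so sparse that all strong resonances can be blocked by making the spins involved parallel. We also show in which sense (\ref{old}) is exact and in which sense it fails.

The paper is organized as follows. Section II describes the model and the protected states, Section III states and proves the results, and Section IV discusses their scope.

\section{Description of the model}

We use the Hamiltonian of \cite{LS}. Lengths are in units of the lattice constant, $d=\hbar=1$, and $\Omega=\omega_g/d$. The spins sit at $\mathbf r_i=\mathbf n_i+(\delta_{x_i},\delta_{y_i})$, where $\mathbf n_i$ runs over an $n_x\times n_y$ rectangle and $n_q=n_xn_y$. All displacements are independent and uniform in $[-\delta/2,\delta/2]$. With $\mathbf e=(\cos\theta,\sin\theta)$,
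\begin{align}
H&=H_Z+H_1,\qquad H_Z=\sum_i h_iI_i^z,\qquad h_i=\omega_0+\Omega\,\mathbf e\cdot\mathbf r_i,\nonumber\\
H_1&=\sum_{i<j}d_{ij}\Big[2I_i^zI_j^z-\tfrac12\big(I_i^+I_j^-+I_i^-I_j^+\big)\Big],\qquad d_{ij}=|\mathbf r_i-\mathbf r_j|^{-3}.\label{H}
\end{align}
The parameters $0<\delta\le1/2$ and $0\le\theta\le\pi/4$ are arbitrary but fixed. Most simulations in \cite{LS} have $\delta=0.1$ and $\theta=0.3$. A register state is a joint eigenvector of all $I_i^z$. The survival probability of a state $\psi$ is $F_\psi(t)=|\langle\psi|e^{-iHt}|\psi\rangle|^2$. If $W_E$ is the weight of $\psi$ at the eigenvalue $E$, that is, its local density of states, then
\begin{equation}\label{fejer}
\frac1T\int_{-T}^{T}\Big(1-\frac{|t|}T\Big)F_\psi(t)\,dt=\sum_{E,E'}W_EW_{E'}\,\mathrm{sinc}^2\frac{(E-E')T}2 .
\end{equation}

The protected states are selected from a coarse knowledge of the frequencies. Fix $0<\epsilon\le1$, let $\Omega$ be large, and put $N=\lfloor\Omega^{\epsilon/100}\rfloor$. Given all $\delta_{y_i}$, the $h_i$ are independent and uniform on intervals of length $\delta\Omega\cos\theta$. Cut these intervals into equal pieces of a length $w\in[N^2,2N^2]$, and let $\bar h_i$ be the center of the piece containing $h_i$. We call $(\delta_{y_i},\bar h_i)_i$ the \emph{coarse data}. Given them, $h$ is uniform in a cube of side $w$. The average over this cube is written $\E_h$.

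Let $r_{ij}=|\mathbf n_i-\mathbf n_j|$ and $\ell=\Omega/(8wN)$. Two spins \emph{collide} if
\begin{equation}\label{coll}
r_{ij}\le\ell\qquad\text{and}\qquad|\bar h_i-\bar h_j|<\frac{\Omega}{Nr_{ij}} .
\end{equation}
The connected components of the collision graph, isolated spins included, are called \emph{clusters}. The \emph{charge} of a cluster $c$ is $Q_c=\sum_{i\in c}I_i^z$. A register state is \emph{aligned} if the spins within each cluster are parallel. Each cluster then stores one bit.

\section{Analytical results}

Constants $C$ may change from line to line. They depend on the fixed parameters, but never on $\Omega$, $N$, $n_q$ or the state. The main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\delta,\theta,\epsilon$ and $p>0$. Let $\Omega$ be large enough and $n_q\le\Omega^{3-\epsilon}$. With probability at least $1-CN^{-1/3}$ the coarse data have the following properties.}

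(a) \emph{At most $n_qN^{-1/2}$ spins collide, so there are at least $2^{n_q(1-N^{-1/2})}$ aligned states.}

(b) \emph{There is an anti-Hermitian $S=S(h)$ with $\|e^SI_i^ze^{-S}-I_i^z\|\le C\Omega^{-1+\epsilon/4}$ for all $i$, such that for every aligned $\sigma$ the dressed state $\psi=e^{-S}\sigma$ satisfies}
\begin{equation}\label{main}
\E_h\sup_{0\le t\le\Omega^p}\big[1-F_\psi(t)\big]\le C/N .
\end{equation}

(c) \emph{If $n_q\le\Omega^{2-\epsilon}$, then (\ref{main}) also holds for the undressed state $\psi=\sigma$.}
\medskip

In the dressed state each qubit carries its value in $\sigma$ up to a vanishing error, and (\ref{main}) controls the fidelity of the whole register. By (\ref{fejer}), almost all of the local density of states of $\psi$ lies in a window of width $8\Omega^{-p}$. The melting rate is therefore smaller than any power of $d/\omega_g$, even for $n_q^{1/3}\ll\Omega\ll n_q^{1/2}$, where (\ref{old}) predicts chaos.

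The second result gives converses for undressed states. Let $\bar F_\sigma=\sum_EW_E^2$ be the infinite-time average of $F_\sigma$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\alpha>0$ and let $\Omega\ge1$.}

(a) \emph{If a register state $\sigma$ has at least $\alpha n_q$ antiparallel nearest-neighbor pairs, then $\bar F_\sigma\le C\Omega/\sqrt{n_q}$ for every realization of the disorder.}

(b) \emph{There is a lattice vector $\mathbf r_0$, depending only on $\delta$ and $\theta$, with the following property. If $\sigma$ is chosen independently of the disorder and has at least $\alpha n_q$ antiparallel pairs at separation $\mathbf r_0$, then $\bar F_\sigma\le C\sqrt{\Omega/n_q}$ with probability at least $1-C\Omega/n_q$.}
\medskip

The proof shows that this loss of fidelity occurs already at times $t\le1$. On a large lattice almost all aligned states satisfy the hypothesis of (a), so the exponent in Theorem 1(c) is optimal. Almost all states of the central band satisfy the hypothesis of (b), so (\ref{old}) does not suffice to keep them in place.

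We prove Theorem 1 in three steps. We count collisions, we transform $H$ so that only very weak terms change the cluster charges, and we show that such terms are harmless to all orders.

\medskip\noindent\emph{Counting collisions.}
Call a lattice vector $\mathbf r$ transverse if $|\mathbf e\cdot\mathbf r|\le2$. There are at most $C$ transverse vectors in each shell $\rho\le|\mathbf r|<\rho+1$. If $\mathbf n_i-\mathbf n_j$ is not transverse, then $|\bar h_i-\bar h_j|\ge(2-\sqrt2\delta)\Omega\ge\Omega$. Hence only transverse pairs can collide.

Let $m\ne0$ have entries in $\{0,\pm1\}$, and condition on the $\delta_y$ and on all $\bar h_j$ except one with $m_j\neq0$. The remaining variable is uniform on a grid of spacing $w$ and length $\delta\Omega\cos\theta$. Thus, for $\Delta\ge w$,
\begin{equation}\label{anti}
\mathbb P\big(|\bar h\cdot m|<\Delta\big)\le\frac{C\Delta}\Omega,\qquad
\E\,\frac{\mathbf 1(|\bar h\cdot m|\ge8w)}{|\bar h\cdot m|}\le\frac{C\log\Omega}\Omega .
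\end{equation}
A transverse pair therefore collides with probability at most $C/(Nr_{ij})$. The expected number of partners of a spin is at most $C\log\Omega/N$, and Markov's inequality gives Theorem 1(a).

A cluster with more than $K$ spins contains a tree of $K$ collisions. Averaging over its leaves one at a time bounds the probability of such a cluster by $Cn_q(\log\Omega/N)^K$. Put $\beta=400/\epsilon$, so that $n_q\le N^\beta$, and $K=\lceil\beta\rceil+2$. Then all clusters have at most $K$ spins, except with probability $C/N$.

\medskip\noindent\emph{Normal form.}
We use a local Schrieffer-Wolff transformation \cite{SW}. A \emph{term} $A_{X,m}$ acts on a set $X$ of spins and changes each $I_i^z$ by $m_i\in\{0,\pm1\}$, with $\sum_im_i=0$. Thus $[H_Z,A_{X,m}]=(h\cdot m)A_{X,m}$. For a sum $A$ of terms put
\[
\|A\|_\loc=\max_i\sum_{X\ni i,\,m}\|A_{X,m}\|,\qquad\|A\|_\tot=\sum_{X,m}\|A_{X,m}\|\le n_q\|A\|_\loc .
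\]

\noindent\textbf{Lemma 1.} \emph{Let all terms of $A_0,\dots,A_k$ have $|X|\le4$. Then $A=[A_k,\dots[A_1,A_0]\dots]$ is a sum of terms with $|X|\le3k+4$, and for any index $s_0$}
\[
\|A\|_\loc\le16^kk!\prod_s\|A_s\|_\loc,\qquad\|A\|_\tot\le16^kk!\,\|A_{s_0}\|_\tot\prod_{s\ne s_0}\|A_s\|_\loc .
\]

\noindent\emph{Proof.} A commutator of terms is a term with labels $(X\cup X',m+m')$, and it vanishes if the supports are disjoint. So each support $X_s$ with $s\ge1$ meets an earlier one. There are $k!$ choices of these earlier indices, and each defines a tree. Root the tree at $s_0$ and sum over terms from the leaves inward. Every other vertex gives at most $4\|A_s\|_\loc$, and the commutators give $2^k$. For the local norm, take as root a term containing the given spin, which adds a factor $k+1\le2^k$. $\square$
\medskip

In the following construction the norm of a term is its supremum over the complex polydisc $|h_i-\bar h_i|\le w$. At fixed $\delta_y$ the coupling $d_{ij}$ is analytic there and $|d_{ij}|\le Cr_{ij}^{-3}$, because $w\ll\Omega$. All terms below are likewise analytic and depend only on the $h_i$ with $i\in X$.

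For $\nu=1,2,3$ we select a part $G_\nu$ of an operator $H_\nu$ and put $S_\nu=\sum G_{\nu;X,m}/(h\cdot m)$. Here $H_1$ is given by (\ref{H}), and
\begin{equation}\label{H23}
H_2=[S_1,H_1-\tfrac12G_1],\qquad
H_3=[S_2,H_1-\tfrac12G_1]-\tfrac12[S_1,G_2]+\tfrac12\big[S_1,[S_1,H_1-\tfrac13G_1]\big].
\end{equation}
The terms of $H_\nu$ have $|X|\le\nu+1$. Those of $H_1$ and $H_2$ are therefore diagonal or flip a single pair $(i,j)$. The selection rules are
\begin{equation}\label{rule}
|\bar h_i-\bar h_j|\ge\max\Big(\frac\Omega{Nr_{ij}},\,8w\Big)\quad(\nu=1,2),\qquad\quad|\bar h\cdot m|\ge8w\quad(\nu=3).
\end{equation}
At most four spins flip, so every selected term has $|h\cdot m|\ge|\bar h\cdot m|/2$ on the polydisc. The rules are even in $m$, so $S=S_1+S_2+S_3$ is anti-Hermitian for real $h$. With $G=G_1+G_2+G_3$ we have $[S,H_Z]=-G$, and
\begin{equation}\label{nf}
\tilde H=e^SHe^{-S}=H_Z+\sum_{k\ge0}\frac{\mathrm{ad}_S^k}{k!}\Big(H_1-\frac G{k+1}\Big)=H_Z+\sum_{\nu=1}^3(H_\nu-G_\nu)+H_{\ge4}.
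\end{equation}
The remainder $H_{\ge4}$ collects the nested commutators whose indices $\nu$ add up to at least 4.

Write $r=|\mathbf r|$, and let $\chi(\mathbf r)=r$ for transverse $\mathbf r$ and $\chi(\mathbf r)=1$ otherwise. A pair selected at order 1 or 2 has $|h\cdot m|^{-1}\le2N\chi/\Omega$. Replacing couplings and denominators by their bounds gives each possible term of $H_1,H_2,H_3$ a nonrandom majorant that depends only on relative lattice positions. The estimates that follow hold for these majorants.

The strip geometry gives $\sum_{\mathbf r}\chi(\mathbf r)r^{-3}<\infty$, so $\|S_1\|_\loc$ and $\|H_2\|_\loc$ are at most $CN/\Omega$. The terms of $H_2$ that flip a given pair at separation $\mathbf r$ have total norm at most
\begin{equation}\label{second}
\frac{CN}\Omega\Big[\frac{\chi(\mathbf r)}{r^3}+\sum_{\mathbf r'\ne0,\mathbf r}\frac{\chi(\mathbf r')}{r'^3\,|\mathbf r-\mathbf r'|^3}\Big]\le\frac{CN}{\Omega r^2}.
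\end{equation}
To obtain the last bound, split the sum at $r'=r/2$ and use $\chi(\mathbf r')\le r'$. Moreover $\sum_{r\le n_q}\chi(\mathbf r)r^{-2}\le C\log\Omega$. With $\eta=N\log\Omega/\Omega$, Lemma 1 now gives
\begin{equation}\label{norms}
\|S_1\|_\loc+\|H_2\|_\loc\le C\eta,\qquad\|S_2\|_\loc+\|H_3\|_\loc+\|S_3\|_\loc\le C\eta^2,\qquad\E\|S_3\|_\tot\le Cn_q\eta^3 .
\end{equation}
The last estimate uses (\ref{anti}). It follows that the series (\ref{nf}) converges and $\|\tilde H-H_Z\|_\loc\le C$. Only terms containing spin $i$ depend on $h_i$, so Cauchy's estimate gives, on the real cube,
\begin{equation}\label{der}
\big\|\partial\tilde H/\partial h_i-I_i^z\big\|\le C/w\le1/N .
\end{equation}

Let $V$ be the sum of the terms in (\ref{nf}) that change some cluster charge. A flip of a colliding pair conserves all charges, so $V$ has only three sources.

(i) Unselected pairs in $H_1$ and $H_2$ that do not collide. They are transverse, with $r_{ij}>\ell$ and $|\bar h_i-\bar h_j|<8w$. By (\ref{anti}) and (\ref{second}) their expected total norm is at most
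\[
Cn_q\frac w\Omega\Big(\frac1{\ell^2}+\frac N{\Omega\ell}\Big)\le\frac{CN^8n_q}{\Omega^3}.
\]

(ii) Unselected terms of $H_3$ with $m\neq0$. Their expected total norm is at most $Cn_q\eta^2w/\Omega\le CN^8n_q/\Omega^3$.

(iii) The remainder. By Lemma 1, its $k$-fold commutators without $S_3$ have total norm at most $C^kn_q\eta^{\max(3,k)}$. Those with $S_3$ have total norm at most $C^k\eta^{k-1}\|S_3\|_\tot$. Give each term the weight $N^{5|X|}\le N^{15k+20}$. Since $N^{15}\eta\to0$, the weighted sum has expectation at most $CN^{65}n_q\eta^3$.

In (i) and (ii) the weight is at most $N^{20}$. Altogether,
\begin{equation}\label{small}
\E\sum_{X,m}N^{5|X|}\|V_{X,m}\|\le CN^{69}\,\frac{n_q}{\Omega^3}\le CN^{-31}.
\end{equation}
This is where the exponent $1/3$ arises. The sum in (\ref{small}) depends only on the coarse data, and it is at most 1 except with probability $CN^{-31}$.

\medskip\noindent\emph{Stability to all orders.}
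The bound (\ref{small}) by itself controls only a fixed power of $\Omega$ in time. To go further we multiply the time repeatedly by $N$, and at each step we average over finer digits of the frequencies. Treating resonances scale by scale goes back to \cite{FS}. We need the following theorem of Davies and Simon \cite{DS}: for a $\mu\times\mu$ matrix $u$ and $|z|\ge\|u\|$ with $z\notin\mathrm{spec}\,u$,
\begin{equation}\label{DSb}
\|(z-u)^{-1}\|\le\frac{\cot(\pi/4\mu)}{\mathrm{dist}(z,\mathrm{spec}\,u)} .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Consider at most $N^\beta$ clusters of at most $K$ spins each, with $h$ uniform in a cube of side $w$. Let $\tilde H(h)$ be a smooth Hermitian family with $\|\partial\tilde H/\partial h_i-I_i^z\|\le1/N$. Suppose that $\tilde H=D+\sum_YV_Y$, where $Y$ runs over nonempty sets of clusters, $D$ is Hermitian and conserves all charges, and $V_Y$ conserves the charges outside $Y$. Suppose also that $v_Y=\sup_h\|V_Y\|$ obeys $\sum_YN^{5|Y|}v_Y\le w$. Then for every aligned $\sigma$ and every integer $J$, the evolution $U(t)=e^{-i\tilde Ht}$ satisfies}
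\[
\E_h\sup_{0\le t\le N^J/w}\big\|(1-|\sigma\rangle\langle\sigma|)U(t)\sigma\big\|\le C(K,\beta,J)/N .
\]

\noindent\emph{Proof.} We may take $N$ large. Constants may depend on the integers $j,k,l,M$ introduced below.

Let $P_x$ project onto the states whose charges differ from those of $\sigma$ by $x=(x_c)$. Since $\sigma$ is aligned, $x_c=0$ fixes the state of cluster $c$. Hence $P_0=|\sigma\rangle\langle\sigma|$, and the states with $x$ supported in a set $B$ span a space of dimension at most $2^{K|B|}$.

At level $j$ put $T_j=N^j/w$, and cut each side of the cube into intervals of length $1/T_j$. The \emph{$B$-cell} of $h$ consists of the points that agree with $h$ outside the clusters of $B$ and lie in the same intervals on $B$. Let $\Pi_{x,Y}$ project onto the states in which every charge in $Y$ differs from its value in $x$. Define
\begin{equation}\label{ab}
a_B(Y)=\sup\|\Pi_{x,Y}U(t)P_x\|,\qquad b_B(Z)=\max_\pi\prod_{Y\in\pi}\min\{1,N^3a_B(Y)\}.
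\end{equation}
The supremum is over $0\le t\le T_j$, over the $B$-cell, and over $x$ supported in $B$. The maximum is over partitions $\pi$ of $Z$, and $b_B(\emptyset)=1$. The amplitude $a_B(Y)\le1$ increases with $B$ and decreases with $Y$. Consequently $b_B(Z)$ decreases with $Z$, and
\begin{equation}\label{super}
b_B(Z)\,b_B(Z')\le b_B(Z)\,b_B(Z'\setminus Z)\le b_B(Z\cup Z').
\end{equation}
We show by induction on $j$ that, for all $k\ge1$ and $l\ge0$,
\begin{equation}\label{claim}
A_j(k,l):=\max_{|L|\le l}\ \sum_{|Z|=k,\ Z\cap L=\emptyset}\E_h\,b_{L\cup Z}(Z)\le C(\log N)^CN^{-2k}.
\end{equation}
The lemma is the case $j=J$, $k=1$, $l=0$, because the norm to be estimated is at most $\sum_ca_{\{c\}}(\{c\})$.

\emph{Level zero.} The Dyson series in the $V_Y$ gives $a_B(Y)\le g(Y)$, where
\[
g(Y)=\sum_{s\ge1}\frac{T_0^s}{s!}\sum_{Y_1\cup\dots\cup Y_s\supset Y}v_{Y_1}\cdots v_{Y_s}.
\]
For $z=N^5/2$ we have $\sum_Yz^{|Y|}g(Y)\le\exp\big(T_0\sum_Y(1+z)^{|Y|}v_Y\big)\le e$. Thus $\sum_{|Y|=s}g(Y)\le CN^{-5s}$. A partition of $Z$ has at most $k$ parts, so $A_0(k,l)\le CN^{3k-5k}$.

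\emph{Expansion in histories.} Assume (\ref{claim}) at level $j$. Write $T=T_j$, mark level $j+1$ by a prime, and put $B=L\cup Z$. For $t\le NT$ write $U(t)=U(t_0)U(T)^s$ with $0\le t_0\le T$ and $s\le N$. Inserting $\sum_xP_x$ after each factor turns $U(t)P_x$ into a sum over histories of the charges. A history \emph{reaches} a cluster outside $B$ if that cluster has $x_c\ne0$ at some step. Fix an integer $M\ge(\beta+2)k+3$.

First take the histories that reach at least $M$ clusters. Stop them at the step where this happens, since the remaining evolution is unitary. Classify them by the steps at which new clusters are reached, which leaves at most $CN^M$ choices, and by the sets reached. Between these steps the evolution is a product of contractions. A step that reaches a set $Y$ has norm at most $Ca(Y)$. At the last such step, retain only as many new clusters as bring the total to $M$, and sum over their choices. These histories therefore have total norm at most
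\begin{equation}\label{tail}
\tau=CN^M\sum_{|Z'|=M,\ Z'\cap B=\emptyset}b_{B\cup Z'}(Z').
\end{equation}

For $B_1\supset B$ with $|B_1\setminus B|<M$, let $U_{B_1}$ be the sum of the histories that reach exactly $B_1\setminus B$. Put
\[
f(Y,B_1)=\min\{1,\ N^3\sup\|\Pi_{x,Y}U_{B_1}P_x\|\},
\]
with the supremum taken as in $a'_B$. Then
\begin{equation}\label{split}
b'_B(Z)\le CN^3\tau+\sum_\pi\sum_{(B_Y)_{Y\in\pi}}\ \prod_{Y\in\pi}f(Y,B_Y).
\end{equation}
We shall prove that, with $B^*=\bigcup_YB_Y$,
\begin{equation}\label{key}
\E_h\prod_{Y\in\pi}f(Y,B_Y)\le C(\log N)^{2k}\,\E_h\,b_{B^*}(B^*\setminus L).
\end{equation}
Each $B^*$ arises from a bounded number of choices of $Z$, $\pi$ and $(B_Y)$, and there are at most $N^{\beta k}$ sets $Z$. So (\ref{tail})--(\ref{key}) give
\[
A_{j+1}(k,l)\le C(\log N)^{2k}\sum_{k'=k}^{k+kM}A_j(k',l)+CN^{\beta k+3+M}A_j(M,l+k).
\]
By the choice of $M$, this implies (\ref{claim}) at level $j+1$.

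\emph{Reduction to single jumps.} To prove (\ref{key}), condition on the level-$j$ $B^*$-cell. This fixes $a=a_{B^*}$ and $b=b_{B^*}$. Call $c\in B^*\setminus L$ \emph{rigid} if $a(\{c\})<N^{-3}$, and call all other clusters of $B^*$ \emph{free}. Let $R$ be the set of rigid clusters. A free cluster outside $L$ has $b(\{c\})=1$, so $b(R)\le b(B^*\setminus L)$ by (\ref{super}). The sets
\[
Z_Y=R\cap\big(Y\cup(B_Y\setminus B)\big),\qquad Y\in\pi,
\]
cover $R$. Every history contributing to $f(Y,B_Y)$ changes each charge in $Z_Y$ at some step. If $Z_Y$ is empty we use $f\le1=b(Z_Y)$.

Otherwise, for each free cluster of $B_Y\setminus B$ write the condition ``reached'' as $1$ minus ``never reached''. This gives a bounded number of sums. In each of them certain free charges are unrestricted and the others stay at zero. Summing over the unrestricted charges replaces the $P_x$ by projections $\mathbf P_y$ of bounded rank, labeled by the rigid charges $y$. The final condition on the free charges is a projection and can be dropped.

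A full step that preserves $y$ gives the contraction $u_y=\mathbf P_yU(T)\mathbf P_y$, and the fractional step also gives a contraction. A \emph{jump} that changes the set $Y'\subset R$ of rigid charges has norm at most $Ca(Y')\le CN^{-3}b(Y')$. By (\ref{super}), histories with $q\ge2$ jumps contribute to $f$ at most
\[
N^3\sum_{q\ge2}(CN\cdot N^{-3})^q\,b(Z_Y)\le b(Z_Y).
\]
A single jump $y\to y'$ has $Y'\supset Z_Y$. If it occurs in the fractional step, it contributes at most $Cb(Z_Y)$. Otherwise we sum over its time. With $\Lambda=\mathbf P_{y'}U(T)\mathbf P_y$,
\[
\sum_{s'=0}^{s-1}u_{y'}^{s-1-s'}\Lambda\,u_y^{s'}=\frac1{2\pi i}\oint z^s(z-u_{y'})^{-1}\Lambda\,(z-u_y)^{-1}dz .
\]
We integrate over $|z|=1+C_1/N$, with $C_1$ fixed below, so that $|z|^s\le e^{C_1}$. The jump then contributes at most $Cb(Y')\,\mathcal E$, where
\[
\mathcal E=\sup\oint\|(z-u_{y'})^{-1}\|\,\|(z-u_y)^{-1}\|\,|dz|
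\]
and the supremum is over the level-$(j+1)$ $B$-cell.

Thus each $f$ is at most a bounded sum of expressions $\min\{1,Cb(Z_Y)\}$ and $\min\{1,Cb(Y')\mathcal E\}$. Expand the product in (\ref{key}). In each summand the sets $Z_Y$ or $Y'$ cover $R$. Keep a minimal subfamily that still covers $R$, and bound the other factors by 1. The retained factors $b$ have product at most $b(R)$. By minimality, each retained set contains a cluster lying in no other retained set, which we call its \emph{pivot}. It remains to bound the mean of a product of at most $k$ factors $\mathcal E$ by $C(\log N)^{2k}$.

\emph{Averaging over pivots.} Shift all frequencies in each pivot $c$ by a common amount $\lambda_c$, staying inside the level-$j$ cell. Then $\partial\tilde H/\partial\lambda_c=Q_c+O(1/N)$. Let $Q_c(y)$ be the value of $Q_c$ on the range of $\mathbf P_y$. Rigidity gives $\|(Q_c-Q_c(y))U(t)\mathbf P_y\|\le CN^{-3}$ for $0\le t\le T$. Duhamel's formula therefore yields
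\[
\partial u_y/\partial\lambda_c=-iTQ_c(y)\,u_y+O(T/N).
\]
Since $T|\lambda_c|\le1$, we obtain
\begin{equation}\label{phase}
u_y=e^{-iT\sum_c\lambda_cQ_c(y)}\,u_y^0+O(1/N),
\end{equation}
where $u_y^0$ is the value at zero shift. A displacement within a level-$(j+1)$ $B$-cell moves a bounded number of frequencies by at most $1/(NT)$, so it adds another $O(1/N)$.

Choose $C_1/N$ to be twice the total error. Dropping the error then changes each resolvent bound by at most a factor 2. After a rotation of $z$,
\[
\mathcal E\le4\oint\|(z-e^{i\varphi}u_{y'}^0)^{-1}\|\,\|(z-u_y^0)^{-1}\|\,|dz|,\qquad\varphi=-T\lambda_c(y'_c-y_c).
\]
Here $c$ is the pivot of this jump. No other pivot appears, because no other pivot belongs to $Y'$. The number $y'_c-y_c$ is a nonzero integer of modulus at most $K$. By (\ref{DSb}), the integral of either resolvent norm around the circle is at most $C\log N$. So the integral of the right side against $T\,d\lambda_c$, over an interval of length $1/T$, is at most $C(\log N)^2$. These integrals factorize over the pivots.

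Finally, parametrize each pivot cluster by one of its frequencies and the differences from the others. At fixed differences, $\lambda_c$ ranges over an interval of length at most $1/T$. Each difference ranges over an interval of length $2/T$, which costs at most $2^K$ per pivot in the normalized average. This proves (\ref{key}) and the lemma. $\square$

\medskip\noindent\emph{Proof of Theorem 1.}
Part (a) was shown above. Take coarse data for which all clusters have at most $K$ spins and the sum in (\ref{small}) is at most 1. Let $D=\tilde H-V$, and let $V_Y$ collect the terms of $V$ whose support meets exactly the clusters in $Y$. Since $|Y|\le|X|$, the hypotheses of Lemma 2 follow from (\ref{der}) and this bound.

Choose $J$ with $N^J/w\ge\Omega^p$. For $\psi=e^{-S}\sigma$ we have $1-F_\psi(t)=\|(1-P_0)U(t)\sigma\|^2$, which gives (\ref{main}). Also $\|e^SI_i^ze^{-S}-I_i^z\|\le\|[S,I_i^z]\|\le C\eta\le C\Omega^{-1+\epsilon/4}$. This proves (b).

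Terms of $S$ with different $m$ send $\sigma$ to orthogonal vectors, and terms with equal $m$ share a spin. Hence
\[
\|e^{-S}\sigma-\sigma\|^2\le\|S\sigma\|^2\le\|S\|_\loc\|S\|_\tot\le Cn_q\eta^2 .
\]
For $n_q\le\Omega^{2-\epsilon}$ this is at most $C/N^2$, and (c) follows from (b). $\square$

\medskip\noindent\emph{Proof of Theorem 2.}
Suppose that $\sigma$ has $M$ disjoint antiparallel pairs of bounded length, with $|h_i-h_j|\le\Delta$ and $\Delta\ge1$. We show that
\begin{equation}\label{ipr}
\bar F_\sigma\le C\Delta/\sqrt M .
\end{equation}
For such a pair, with $i$ up and $j$ down, put $O_{ij}=I_i^+I_j^-$. Let $O$ be the sum of these operators, so that $O\sigma=0$ and $\|O^\dagger\sigma\|=\sqrt M$. Brackets denote expectations in $\sigma$, and $A(t)=e^{iHt}Ae^{-iHt}$.

A term $A$ on at most three spins obeys $\frac d{dt}\langle A(t)\rangle=i(h\cdot m)\langle A(t)\rangle+O(\|A\|)$, and $\langle A\rangle=0$ unless $m=0$. Applied to the terms of $[H_1,O_{ij}]$, this gives $\langle[H_1,O_{ij}](t)\rangle=d_{ij}/2+O(t)$. Therefore
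\[
\frac d{dt}\langle O_{ij}(t)\rangle=i(h_i-h_j)\langle O_{ij}(t)\rangle+\frac i2d_{ij}+O(t).
\]
For a small constant $c_0>0$ it follows that $\mathrm{Im}\langle O(t)\rangle\ge c_0Mt$ when $0\le t\le t_*=c_0/\Delta$.

Expand $O(t)$ in the interaction picture of $H_Z$, which changes terms only by phases. For small $c_0$, Lemma 1 gives $\|O(t)\|_\loc\le C$ and $\sum|X|\,\|O(t)_{X,m}\|\le CM$. Let $\nu_i$ project onto spin $i$ being opposite to its value in $\sigma$. Since $1-|\sigma\rangle\langle\sigma|\le\sum_i\nu_i$, we get the variance bound of Efron-Stein type
\[
\|(O(t)-\langle O(t)\rangle)\sigma\|^2\le\sum_i\|[\nu_i,O(t)]\|^2\le CM .
\]
Now $\langle Oe^{-iHt}\rangle=\langle e^{-iHt}O(t)\rangle=\langle O(t)\rangle\langle e^{-iHt}\rangle+O(\sqrt M)$, and the left side has modulus at most $\sqrt M$. Hence $F_\sigma(t)\le\min\{1,C/(Mt^2)\}$ for $t\le t_*$. The right side of (\ref{fejer}) is at least $\bar F_\sigma$, so taking $T=t_*$ gives (\ref{ipr}).

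For (a), choose $M\ge\alpha n_q/7$ disjoint nearest-neighbor pairs and take $\Delta=2\Omega$.

For (b), Dirichlet's approximation theorem gives a lattice vector $\mathbf r_0\ne0$ with $|\mathbf e\cdot\mathbf r_0|\le\delta/4$. Consider a pair at this separation. With probability bounded below, its $y$ displacements contribute at most $\delta/4$ in modulus to $(h_i-h_j)/\Omega$. Its $x$ displacements contribute a triangular density of half-width $\delta\cos\theta>0.7\,\delta$. Thus $|h_i-h_j|\le1$ with probability at least $1/(C\Omega)$. These events are independent on a family of at least $\alpha n_q/3$ disjoint antiparallel pairs. By Chebyshev's inequality, $M\ge n_q/(C\Omega)$ of them occur, except with probability $C\Omega/n_q$. Now apply (\ref{ipr}) with $\Delta=1$. $\square$

\section{Conclusion}

The results above replace the single estimate (\ref{old}) by three scales for the model of \cite{LS}. A typical register state is destroyed when $\omega_g\ll dn_q$. Aligning the colliding qubits costs a vanishing fraction of the capacity and moves the border to $dn_q^{1/2+o(1)}$, which is sharp. For aligned states this border reflects only the accumulation of small admixtures on individual qubits. Once these are included in the states, the register does not melt on any power-law time scale down to $\omega_g=dn_q^{1/3+\epsilon}$.

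The scope of Theorem 1 is limited in three ways. It covers times longer than any power of $\omega_g/d$ but not infinite times, so it makes no claim about individual eigenstates or level spacing statistics. The aligned states carry almost all the bits, but they form only a fraction $2^{-o(n_q)}$ of the register states. Finally, the theorem is asymptotic at fixed $\delta>0$, and its constants are too large to fix the gradient for a given device.

We have not proved that the exponent $1/3$ is optimal. Heuristically, transverse pairs longer than $\omega_g/d$ are too numerous to be aligned, and about $n_q(d/\omega_g)^3$ of them are resonant. A lower border would then require control of many simultaneous resonances. This question, the disorder-free lattice, and the accuracy of gates acting on the dressed states are left for future work.

\end{document}
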